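# Efficient Information Percolation Requires Cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well a large population can aggregate information through costly random meetings, over all equilibria of the model of Duffie, Malamud, and Manso (2009), stationary or not. Suppose that search is voluntary and that meetings at full effort are more frequent than entry. As the search cost $\kappa$ vanishes, all steady states remain inefficient. In the best of them, the share of poorly informed agents tends to the square root of the efficient share. There are nevertheless periodic equilibria whose welfare converges to the first best. They alternate booms of length of order $\log(1/\kappa)$ with shutdowns of fixed length. Their welfare loss is of order $1/\log(1/\kappa)$, and no equilibrium improves on this order. A partial search subsidy cannot bring a steady state near the first best, whereas a calendar of market closures makes every active equilibrium nearly efficient.

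## 1 Introduction

We ask whether decentralized search aggregates information efficiently when search is cheap. Under a sharp condition on population turnover, no steady state comes close to the first best, however small the cost. Equilibria with booms and shutdowns do.

The setting is that of Duffie, Malamud, and Manso (2009), henceforth DMM. Agents enter with Gaussian signals about a common random variable, pool their information whenever they meet, and act on it when they exit. Each chooses a search effort at unit cost $\kappa$. Let $\eta$ be the entry rate divided by the meeting rate at full effort. The case of interest is $\eta<1$. In a population of constant size, this says that an agent expects more than one meeting in her lifetime when everyone searches.

Our first result is a square-root law. If everyone searches, only a fraction $\eta$ of the population is poorly informed in the long run. In the best stationary equilibrium, that fraction tends to $\sqrt\eta$ as $\kappa\to0$, and average effort tends to $2\sqrt\eta-\eta$. With $\eta=0.01$, ten percent of agents are poorly informed instead of one percent, and effort is 19 percent of its maximum.

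The heuristic reason is as follows. Let $s$ be the mass of poorly informed agents and $i$ the mass of well-informed agents who still search. Flow balance requires $\eta(1-s)=si$. Well-informed searchers eventually learn enough to quit, so their replacements must be built up by meetings among the poorly informed. The information held by the poorly informed compounds at rate $s$ and is drained at rate $\eta+i$. Replacement therefore requires $s\ge\eta+i$. The two conditions give $s\ge\sqrt\eta$.

Our main result is that equilibrium cycles overcome this obstacle. During a boom almost everyone searches, and typical precision grows exponentially. Before agents become too well informed to continue, search stops for a fixed time. The shutdown is self-enforcing, since there is no one to meet. When the market reopens, most well-informed survivors prefer to stay out, and the remaining agents start a new boom. We also show that recurrent slumps occur in every equilibrium. This gives the following comparison.

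| Allocation | Long-run loss in excess of the frictionless first best |
|---|---|
| Planner | $O(\kappa)$ |
| Best equilibrium | exactly of order $1/\log(1/\kappa)$ |
| Best stationary equilibrium | tends to an explicit positive constant |

We end with policy. If a regulator closes the market on a suitable calendar, then every equilibrium in which the least informed entrants search while the market is open attains the optimal order.

These results concern quadratic loss, proportional search costs, and a minimal effort of zero. They are asymptotic in $\kappa$, and the constants are not optimized. Welfare is averaged over entry dates. Agents who enter near a shutdown may prefer the steady state.

## 2 Related Literature

Duffie and Manso (2007) and Duffie, Giroux, and Manso (2010) solve for the evolution of beliefs under exogenous meeting rates. Duffie, Malamud, and Manso (2014) treat segmented markets. The closest work is DMM, which endogenizes search, obtains stationary equilibria in trigger strategies, and ranks them by their trigger levels. We take from DMM the model, the use of generating functions, and the observation that sufficiently informed agents stop searching. We know of no earlier analysis of the time-dependent equilibria of this model, or of its vanishing-cost limit.

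Large effects of small search or information costs go back to Diamond (1971) and Grossman and Stiglitz (1980). Lévy, Pęski, and Vieille (2022) show that stationary social learning can remain inefficient when the state changes arbitrarily rarely. Here the state never changes, and matched agents reveal everything that they know.

Diamond and Fudenberg (1989) obtain cycles from complementarity in search, and Shleifer (1986) from gains to synchronization. Gu, Menzio, Wright, and Zhu (2021) study market freezes. Mauring (2017) finds an informational cycle that is more efficient than a steady state of a consumer search market. In our setting, cycles dominate all steady states, approach the first best, and are necessary for approaching it.

With one signal per entrant, our limiting stationary distribution is a multiple of the critical law of the forest-fire model of Ráth and Tóth (2009), although the dynamics differ. Our existence proof uses continuous selections in the manner introduced for nonconvex differential inclusions by Antosiewicz and Cellina (1975).

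## 3 Model Primitives

A continuum of agents care about a standard Gaussian variable $Y$. Signals are jointly Gaussian with $Y$, conditionally independent given $Y$, and have correlation $\rho\in(0,1)$ with it. An agent's *precision*, or type, is the number $n\in\mathbb N=\{1,2,\dots\}$ of signals behind her posterior. Her posterior variance is
$$v(n)=\frac{A}{A+n}=\int_0^1z^n\,\varrho(dz),\qquad A=\frac{1-\rho^2}{\rho^2},\qquad \varrho(dz)=Az^{A-1}dz .$$
When agents of precisions $n$ and $m$ meet, both leave with precision $n+m$.

Agents enter at proportional rate $\eta>0$. Entrants' precisions have a distribution $\pi$ with finite mean $\bar n$, smallest support point $n_0$, and generating function $\hat\pi(z)=\sum_n\pi(n)z^n$. An agent exits at rate $\eta'>0$ and then incurs the loss $v(n)$. The discount rate is $r\ge0$. Effort $c\in[0,c_H]$ costs $\kappa c$ per unit of time, where $\kappa>0$. We choose units so that $c_H=1$, and write
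$$\delta=r+\eta',\qquad\lambda=1-\eta .$$
In the original units, $\eta<1$ reads $\eta<c_H^2$. Throughout, "constants" may depend on $(\eta,\eta',r,\rho,\pi)$, but not on $\kappa$.

A *policy* is a measurable function $C_t(n)\in[0,1]$. Let $\mu_t$ be the cross-sectional distribution of precision, and put
$$\nu_t(n)=C_t(n)\mu_t(n),\qquad \bar C_t=\sum_n\nu_t(n),\qquad R_t=1-\bar C_t .$$
An agent who exerts effort $c$ meets partners of precision $m$ at rate $c\,\nu_t(m)$. As in DMM, we take the law of large numbers for random matching as given, so that
$$\dot\mu_t=\eta(\pi-\mu_t)+\nu_t*\nu_t-\bar C_t\nu_t \tag{1}$$
for almost every $t$, where $*$ denotes convolution.

An *equilibrium* is a pair $(C,\mu)$ satisfying (1) such that, given $\nu$, the policy $C$ is optimal for an agent starting from any date and precision. A pair is *stationary* if it does not depend on $t$. In all cases, $\mu_t$ is a probability measure on $\mathbb N$.

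### 3.1 Welfare and the first best

Let $\ell_t$ be the expected discounted loss, including search costs, of an agent who enters at $t$. Let $\underline\ell=\liminf_{\tau\to\infty}\tau^{-1}\int_0^\tau\ell_t\,dt$, and define $\underline R$ likewise. Opportunities to learn are summarized by
$$\psi_t(z)=\sum_n(1-z^n)\nu_t(n),\qquad z\in[0,1].$$
An entrant who always searches has expected discounted exit loss
$$J_t=\eta'\int_0^\infty e^{-\delta s}\int_0^1\hat\pi(z)\exp\Big(-\int_t^{t+s}\psi_u(z)\,du\Big)\varrho(dz)\,ds. \tag{2}$$
If $\psi_t=\psi$ is constant in time, this equals
$$\mathcal L(\psi)=\eta'\int_0^1\frac{\hat\pi(z)}{\delta+\psi(z)}\,\varrho(dz).$$

**Lemma 3.1.** *Under any policy, $\ell_t\ge J_t$ and $\underline\ell\ge\mathcal L(\bar\psi)$, where $\bar\psi(z)=\limsup_{\tau\to\infty}\tau^{-1}\int_0^\tau\psi_t(z)\,dt$. In equilibrium, $\ell_t\le J_t+\kappa/\delta$.*

Define
$$\psi^F=\tfrac12\Big(\lambda+\sqrt{\lambda^2+4\eta(1-\hat\pi)}\Big),\qquad \ell^F=\mathcal L(\psi^F).$$

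**Proposition 3.2.** *There is a constant $c_0>0$ such that $\underline\ell\ge\ell^F+c_0\underline R$ for every policy and initial distribution. If everyone always searches, then $\psi_t(z)\to\psi^F(z)$ for $z<1$, and $\ell_t\to\ell^F+\kappa/\delta$.*

Thus $\ell^F$ is the frictionless first best. When $\eta<1$ we have $\psi^F(1)=1-\eta$. Under full search, a mass $1-\eta$ therefore escapes to infinite precision, and a mass $\eta$ remains at finite precision.

## 4 Optimality

Fix a measurable path of measures $\nu_t$ of mass at most one. Let $V_t(n)$ be an agent's minimal expected discounted loss, and let
$$G_t(n)=\sum_m\nu_t(m)\big(V_t(n)-V_t(n+m)\big)$$
be her gain per unit of effort. Put
$$N=\frac{A\eta'}{\delta\kappa},\qquad b=\frac{\delta}{(\delta+1)(A+1)(A+2)},\qquad M_t=\sum_m m\,\nu_t(m).$$

**Lemma 4.1.** *The function $V$ is the unique bounded solution of*
$$-\dot V_t(n)=\eta'v(n)-\delta V_t(n)-(G_t(n)-\kappa)^+. \tag{3}$$
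*A policy is optimal if and only if, for almost every $t$ and all $n$, it prescribes effort $1$ when $G_t(n)>\kappa$ and effort $0$ when $G_t(n)<\kappa$. Moreover,*
$$\frac{\eta'}{\delta+1}\ \le\ \frac{V_t(n)-V_t(n+m)}{v(n)-v(n+m)}\ \le\ \frac{\eta'}{\delta}. \tag{4}$$
*For $n\ge N$, we have $G_t(n)<\kappa$ and $V_t(n)=\eta'v(n)/\delta$. For all $n$ and all real $x\ge n$,*
$$\frac{bN}{x^2}\sum_{m\le x}m\,\nu_t(m)\ \le\ \frac{G_t(n)}{\kappa}\ \le\ \frac{NM_t}{n^2}. \tag{5}$$

The bounds (5) hold whatever agents expect about the future. They allow us to verify incentives from the current cross-section alone.

## 5 Stationary Equilibria

For $\eta<1$, define
$$\psi^S=\sqrt\eta-\eta+\sqrt{\eta(1-\hat\pi)},\qquad \ell^S=\mathcal L(\psi^S).$$
Call a family of stationary equilibria indexed by $\kappa$ *nondegenerate* if each fixed type exerts full effort once $\kappa$ is small enough. By (4), this includes every family in which $\bar C$ stays bounded away from zero.

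**Theorem 5.1.** *Nondegenerate families exist for every $\eta>0$. If $\eta\ge1$, their losses converge to $\ell^F$ as $\kappa\to0$. If $\eta<1$, then $\ell^S>\ell^F$, and the following hold.*

*(i) Every stationary pair, optimal or not, has $\psi\le\psi^S$. For every $\kappa>0$, each stationary equilibrium, and more generally each equilibrium in which $\nu_t$ converges, has $\underline\ell\ge\ell^S$.*

*(ii) Along every nondegenerate family, the loss converges to $\ell^S$, average effort converges to $2\sqrt\eta-\eta$, and*
$$\sum_n\mu(n)z^n\ \longrightarrow\ \sqrt\eta\,\Big(1-\sqrt{1-\hat\pi(z)}\Big),\qquad 0\le z<1.$$

The limit measure in (ii) has mass $\sqrt\eta$. With one signal per entrant, its mass at $n$ decays like $n^{-3/2}$.

The inefficiency can be arbitrarily large. Since $\psi^S\le2\sqrt\eta$ and $\psi^F\ge1-\eta$,
$$\frac{\ell^S}{\ell^F}\ \ge\ \frac{\delta+1-\eta}{\delta+2\sqrt\eta},$$
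which diverges as $\eta$ and $\delta$ tend to zero, that is, as meetings become frequent.

## 6 Cyclical Equilibria

From now on $\eta<1$. Our main result identifies the order of the smallest loss that any equilibrium can achieve.

**Theorem 6.1.** *There are positive constants $c_1,c_2,\beta,H$ such that the following hold for all sufficiently small $\kappa$, with*
$$T=\lambda^{-1}\log(\beta N)=\frac{\log(1/\kappa)}{1-\eta}+O(1).$$

*(i) There is an equilibrium of period $T+H$, with efforts in $\{0,1\}$, in which $\int_0^TR_t\,dt\le1$ and nobody searches during $(T,T+H)$. It satisfies*
$$\limsup_{\tau\to\infty}\frac1\tau\int_0^\tau(\ell_t-\ell^F)^+\,dt\ \le\ \frac{c_2}{\log(1/\kappa)}. \tag{6}$$

*(ii) From every initial distribution, there is an equilibrium satisfying (6).*

*(iii) Every equilibrium has $\underline\ell\ge\ell^F+c_1/\log(1/\kappa)$.*

By (6) and Theorem 5.1, entrants at all but a fraction $O(1/\log(1/\kappa))$ of dates strictly prefer the cycle to every stationary equilibrium.

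Part (iii) follows from Proposition 3.2 and the first part of the next result.

**Proposition 6.2.** *Let $N\ge1$. In every equilibrium:*

*(i) The integral of $R_t$ over any interval of length $1+(2/\lambda)\log(4N/\lambda)$ is at least $\lambda/8$.*

*(ii) For each $\sigma\in(0,\lambda)$, any interval of length $(\lambda-\sigma)^{-1}\log(4N/\sigma)$ contains a set of dates of positive measure at which $R_t>\sigma^2/4$.*

Near efficiency requires $\underline R$ to be small, while slumps of a fixed depth must keep recurring. A nearly efficient equilibrium must therefore fluctuate forever. Taking $\sigma$ small shows that the booms in Theorem 6.1 are, to leading order, as long as booms can be.

We now describe the construction. Measure time from the start of a boom. For constants $\gamma<1<\Gamma$, let
$$\theta_t=\sqrt{\gamma Ne^{\lambda t}},\qquad\Theta_t=\sqrt{2\Gamma Ne^{\lambda t}}.$$
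A policy is *in the band* at time $t$ if $C_t(n)=1$ for $n\le\theta_t$ and $C_t(n)=0$ for $n>\Theta_t$. Intermediate types are unrestricted.

For a constant $B$, call a probability measure $\omega$ *thin* if
$$\sum_{n\le x}n\,\omega(n)\le B(1+x^2/N)\qquad\text{for all }x\ge1.$$
Let $\varepsilon=e^{-\eta H}$ and $\mathcal M=\{(1-\varepsilon)\pi+\varepsilon\omega:\ \omega\text{ thin}\}$. By (1), a shutdown of length $H$ carries any thin distribution into $\mathcal M$. The next result shows that a boom carries $\mathcal M$ back to the thin distributions. Write $D_t(x)=\sum_{n\le x}n\,\mu_t(n)$.

**Proposition 6.3.** *There are positive constants $p,K,\gamma,\Gamma,\beta,B,H$ with the following property for all large $N$. Suppose that $\mu_0\in\mathcal M$, that $0\le\tau\le T$, and that the policy is in the band at almost every $t\le\tau$. Then, for all $t\le\tau$:*

*(a) $\int_0^tR_s\,ds\le1$, and $D_t(x)<x^2/N$ for $x\ge\Theta_t$.*

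*(b) $\mu_t(I_t)\ge p/4$, where $I_t=(pe^{\lambda t}/2,\ Ke^{\lambda t}]$.*

*(c) $D_t(x)>4x^2/(bN)$ for $n_0\le x\le\theta_t$.*

*(d) If $\tau=T$, then $\mu_T$ is thin.*

By (5), part (a) makes it strictly optimal for types above $\Theta_t$ to stay out, and part (c) makes it strictly optimal for types up to $\theta_t$ to search. A fixed-point argument determines the behavior of the types in between.

## 7 Policy Interventions

### 7.1 Search subsidies

A partial proportional subsidy replaces $\kappa$ with a smaller positive number. The bound $\psi\le\psi^S$ does not involve $\kappa$. Hence no such subsidy brings the stationary exit loss below $\ell^S$, even if it covers almost the entire cost. A full subsidy makes universal search an equilibrium and delivers the first best. It does so by financing the search of agents who have almost nothing left to learn.

### 7.2 Market closures

Consider instead the following *calendar*, which involves no transfers. The market is first closed for a time $H_0=H+(2\eta)^{-1}\log N$. It is then alternately open for a time $T$ and closed for a time $H$. Closures are self-enforcing, so the equilibria of the regulated market are the equilibria of the original model that have no search at closed dates.

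No calendar can remove the equilibrium in which nobody ever searches. Call an equilibrium of the regulated market *active* if type $n_0$ exerts full effort at almost all open dates.

**Theorem 7.1.** *For all sufficiently small $\kappa$ and every initial distribution, the regulated market has an active equilibrium. Every active equilibrium satisfies (6).*

Agents therefore need not coordinate on the details of the cycle. It is enough that the least informed entrants search when the market is open.

---

# Appendices

## A Proofs for Section 3: Welfare

Fix $z\in[0,1]$. Let $y_t=\sum_n(1-z^n)\mu_t(n)$ and $\phi_t=\sum_nz^n\nu_t(n)=\bar C_t-\psi_t$. By (1),
$$\dot y_t=\eta(1-\hat\pi)-\eta y_t+\phi_t\psi_t. \tag{7}$$
We have $\phi_t=1-y_t-r_1$ and $\psi_t=y_t-r_2$, where $r_1,r_2\ge0$, $r_1+r_2=R_t$, and $r_2\ge(1-z)R_t$. Hence
$$y_t(1-y_t)-R_t\le\phi_t\psi_t\le y_t(1-y_t),\qquad y_t-R_t\le\psi_t\le y_t-(1-z)R_t. \tag{8}$$

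**Proof of Lemma 3.1.** Under full effort, an agent's precision increments form a marked Poisson process with intensity $\nu_u(m)\,du$. This gives (2). Any other effort process selects a subset of these meetings, so $\ell_t\ge J_t$. Full effort costs $\kappa/\delta$, which gives the bound in equilibrium.

For the bound on $\underline\ell$, average (2) over $t\in[0,\tau]$ and apply Jensen's inequality to the exponential. Then use $\int_0^\tau\int_t^{t+s}\psi_u\,du\,dt\le s\int_0^{\tau+s}\psi_u\,du$ and Fatou's lemma. ∎

**Proof of Proposition 3.2.** Let $z<1$. By (7) and (8),
$$\dot y_t\le\eta(1-\hat\pi)+\lambda y_t-y_t^2,$$
with equality under full search. The unique positive zero of the right side is $\psi^F(z)\le1$. Thus $\limsup y_t\le\psi^F$, and under full search $\psi_t=y_t\to\psi^F$. By (8), $\bar\psi\le\psi^F-(1-z)\underline R$. The result follows from Lemma 3.1 and (2), with $c_0=\eta'(\delta+1)^{-2}\int_0^1(1-z)\hat\pi(z)\,\varrho(dz)$. ∎

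## B Proofs for Section 4: Optimality

**Proof of Lemma 4.1.** The bounded solutions of (3) are the fixed points of
$$V_t(n)\mapsto\int_t^\infty e^{-(\delta+1)(s-t)}\min_{c\in[0,1]}\Big\{\eta'v(n)+\kappa c+(1-c\bar C_s)V_s(n)+c\sum_m\nu_s(m)V_s(n+m)\Big\}ds. \tag{9}$$
This map is a contraction of modulus $1/(\delta+1)$ in the supremum norm. Let $V$ be its fixed point. By Dynkin's formula, the loss from an effort process $c_s$, with precision process $n_s$ started from $n_t=n$, exceeds $V_t(n)$ by
$$E\int_t^\infty e^{-\delta(s-t)}\big[(G_s(n_s)-\kappa)^+-c_s(G_s(n_s)-\kappa)\big]ds .$$
The integrand is nonnegative, and the agent remains at $n$ until time $s$ with probability at least $e^{-(s-t)}$. This identifies $V$ as the value function and gives the characterization of optimal policies.

Let agents starting from $n$ and $n+m$ use the same effort rule, as a function of past meeting times and increments. If $X_s$ is the cumulative increment, their losses differ by
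$$\eta'E\int_t^\infty e^{-\delta(s-t)}\big[v(n+X_s)-v(n+m+X_s)\big]ds.$$
The bracket lies between $0$ and $v(n)-v(n+m)$, and it equals the latter with probability at least $e^{-(s-t)}$. Taking infima over rules gives (4).

Finally,
$$v(n)-v(n+m)=\frac{Am}{(A+n)(A+n+m)}.$$
This is less than $A/n$ and at most $Am/n^2$. If $n,m\le x$, it is at least $Am/((A+1)(A+2)x^2)$. The remaining claims follow from (3) and (4). ∎

## C Proofs for Section 5: Stationary Equilibria

We prove Theorem 5.1 in three steps. For a stationary pair, write $\Phi(z)=\sum_n\mu(n)z^n$. Equation (7) becomes
$$\eta\hat\pi=\eta\Phi+\phi\psi. \tag{10}$$

### C.1 The bound for all stationary pairs

Let $\eta<1$. Fix $z$ with $\eta+\psi(z)>\sqrt\eta$, since otherwise $\psi(z)\le\psi^S(z)$ is immediate. Because $\psi$ is continuous and $\psi(1)=0$, there is $z'>z$ with $\eta+\psi(z')=\sqrt\eta$. Since $\Phi\ge\phi$, equation (10) at $z'$ gives $\phi(z')\le\sqrt\eta$.

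Put $d=\psi(z)-\psi(z')=\phi(z')-\phi(z)$. Then $0\le d\le\Phi(z')-\Phi(z)$. Subtracting (10) at the two points,
$$\eta\big(\hat\pi(z')-\hat\pi(z)\big)\ \ge\ d\big(\eta+\psi(z')-\phi(z')+d\big)\ \ge\ d^2.$$
Thus $d\le\sqrt{\eta(1-\hat\pi(z))}$, which is $\psi(z)\le\psi^S(z)$.

Suppose that $\nu_t\to\nu$ in an equilibrium. These measures are supported on $\{n<N\}$, so (1) implies that $\mu_t$ converges in $\ell^1$ to a probability measure $\mu\ge\nu$ solving the stationary equation. Hence $\bar\psi\le\psi^S$, and Lemma 3.1 gives (i).

Direct calculation gives
$$(\psi^S)^2-\lambda\psi^S-\eta(1-\hat\pi)=-\sqrt\eta\,(1-\sqrt\eta)^2\big(1+\sqrt{1-\hat\pi}\big)<0 .$$
Therefore $\psi^S<\psi^F$ and $\ell^S>\ell^F$.

### C.2 Existence

Let $\eta>0$. For an integer $k$ and $s\in[0,1]$, let $C^{k+s}$ prescribe effort $1$ for $n\le k$, effort $s$ at $k+1$, and effort $0$ above. As in DMM, stationarity amounts to the recursion
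$$\nu(n)=\frac{C(n)}{\eta+C(n)\bar C}\big(\eta\pi(n)+(\nu*\nu)(n)\big),\qquad\bar C=\sum_n\nu(n).$$
The last sum is finite, continuous, and nonincreasing in the trial value $\bar C\ge0$. There is thus a unique solution, continuous in $k+s$. It defines $\mu=(\eta\pi+\nu*\nu)/(\eta+C\bar C)$, and summing the stationary equation shows that $\mu$ has mass one.

For this solution, put
$$h^{k+s}(n)=\frac{\eta'}\delta\sum_m\nu(m)\big(v(n)-v(n+m)\big).$$
This is decreasing in $n$ and does not depend on $\kappa$. By (4), $G\le h$. If $G(n)\le\kappa$, then (3) gives $V(n)=\eta'v(n)/\delta$, while $V\le\eta'v/\delta$ everywhere, so $G(n)=h(n)$. Thus $G-\kappa$ and $h-\kappa$ have the same sign.

Let $k$ be the largest integer with $h^k(k)\ge\kappa$. We have $h^j(j)>0$ for $j\ge n_0$ and $h^j(j)<\kappa$ for $j\ge N$. So $k$ exists for small $\kappa$ and tends to infinity as $\kappa\to0$. If $h^k(k+1)\le\kappa$, then $C^k$ is an equilibrium. Otherwise, since $h^{k+1}(k+1)<\kappa$, some $s$ satisfies $h^{k+s}(k+1)=\kappa$, and $C^{k+s}$ is an equilibrium.

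### C.3 The limit

Along a nondegenerate family, pass to a subsequence on which $\bar C$ and every $\mu(n)$ converge, and keep the same symbols for the limits. Then $\phi=\Phi$ on $[0,1)$, and (10) becomes
$$\phi^2-(\eta+\bar C)\phi+\eta\hat\pi=0 .$$
Letting $z\uparrow1$ shows that $(\eta+\bar C)^2\ge4\eta$.

If $\eta<1$, Section C.1 at $z=0$ gives the reverse inequality. So $\bar C=2\sqrt\eta-\eta$. Continuity and $\phi(0)=0$ select the root $\phi=\sqrt\eta(1-\sqrt{1-\hat\pi})$, and hence $\psi=\psi^S$.

If $\eta\ge1$, let $s=\phi(1-)\le\bar C\le1$. Then $\eta(1-s)=s(\bar C-s)\le s(1-s)$, which forces $s=\bar C=1$. Hence $\psi=\psi^F$.

In both cases the limit does not depend on the subsequence. The losses converge by Lemma 3.1 and dominated convergence. ∎

## D Proofs for Section 6: Cyclical Equilibria

### D.1 Recurrent slumps

**Proof of Proposition 6.2.** Measure time from the start of the interval. Let
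$$x_t=e^{(\lambda-\sigma)t},\qquad y_t=\sum_n(1-e^{-n/x_t})\mu_t(n).$$
Since $se^{-s}\le1-e^{-s}$, the motion of $x_t$ contributes at least $-(\lambda-\sigma)y_t$ to $\dot y_t$. Types $n\ge N$ do not search. With (7) and (8), we obtain, almost everywhere,
$$\dot y_t\ge\sigma y_t-y_t^2-R_t,\qquad y_t\le N/x_t+R_t. \tag{11}$$
Also $y_0\ge1-e^{-1}>1/2$.

For (i), take $\sigma=\lambda/2$, and let $W$ be the integral of $R$ over the interval. Whenever $y_t\le\sigma$, we have $\dot y_t\ge-R_t$. Hence $y_t\ge\lambda/2-W$ throughout. On the last unit of time, $N/x_t\le\lambda/4$. Integrating the second inequality of (11) over that unit gives $\lambda/2-W\le\lambda/4+W$.

For (ii), suppose that $R_t\le\sigma^2/4$ almost everywhere. Then $\dot y_t\ge-(y_t-\sigma/2)^2$, so $y_t\ge\sigma/2$ throughout. At the end of the interval, however, (11) and continuity give $y_t\le\sigma/4+\sigma^2/4<\sigma/2$. ∎

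### D.2 A single boom

**Proof of Proposition 6.3.** Choose, in this order,
$$p=\frac\lambda{14},\qquad\Gamma=1+\frac{\bar n}\lambda,\qquad K=\frac{4\Gamma}p,\qquad\gamma=\frac{bp^2}{64},\qquad\beta=\frac{\gamma e^{-2/\lambda}}{8K^2},$$
$$B=\frac{2e^{1+16/p}}{p\beta},\qquad\varepsilon=e^{-\eta H}=\frac{\eta}{B(1+2\Gamma)}.$$
Then $\Theta_T<N$, $B\ge\bar n+1$, and both $\varepsilon B$ and $\varepsilon/\eta$ are less than $1/5$. Since $e^{\lambda T}=\beta N$, for $t\le T$ we have
$$2Ke^{\lambda t}\le\theta_t,\qquad\frac{\Gamma e^{\lambda t}}{\theta_t}\le\frac{\lambda}{112}\,e^{-\lambda(T-t)/2}. \tag{12}$$
Write $\mu_0=(1-\varepsilon)\pi+\varepsilon\omega$, with $\omega$ thin.

*Part (a).* A type $n>\Theta_t$ has not searched before $t$, so $\mu_t(n)\ge\varepsilon e^{-\eta t}\omega(n)$. Let $P_t$ be the first moment of the nonnegative measure
$$\mu_t-\varepsilon e^{-\eta t}\,\omega\,1_{\{n>\Theta_t\}}.$$
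Then $M_t\le D_t(\Theta_t)\le P_t$. The first moment of $\nu_t*\nu_t-\bar C_t\nu_t$ is $\bar C_tM_t$. Integrating (1) therefore gives
$$P_t\le\bar n+\varepsilon e^{-\eta t}\sum_{n\le\Theta_t}n\,\omega(n)+\int_0^te^{-\eta(t-s)}P_s\,ds.$$
By thinness, $\varepsilon\sum_{n\le\Theta_t}n\,\omega(n)\le\varepsilon B(1+2\Gamma)e^{\lambda t}=\eta e^{\lambda t}$. Thus
$$e^{\eta t}P_t\le\bar ne^{\eta t}+\eta e^{\lambda t}+\int_0^te^{\eta s}P_s\,ds.$$
In Gronwall's inequality, a forcing term $e^{ct}$ with $0<c<1$ contributes at most $e^t/(1-c)$. Hence $e^{\eta t}P_t\le(\bar n/\lambda+1)e^t$, that is,
$$M_t\le D_t(\Theta_t)\le P_t\le\Gamma e^{\lambda t}. \tag{13}$$
For $x\ge\Theta_t$, we have $x^2\ge N$ and
$$D_t(x)\le P_t+\varepsilon B(1+x^2/N)\le\big(\tfrac12+\tfrac25\big)x^2/N.$$
Also $R_t\le\mu_t((\theta_t,\infty))\le\varepsilon e^{-\eta t}+P_t/\theta_t$. By (12) and (13),
$$\int_0^\tau\big(R_t+2M_t/\theta_t\big)\,dt\le\tfrac15+\tfrac3{56}<1. \tag{14}$$

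*Part (b).* Fix $x\ge1$. Let $f(n)=1-e^{-n/x}$ and $\chi_t(n)=(1-n/\theta_t)^+$, and put
$$u_t=\sum_nf(n)\chi_t(n)\mu_t(n),\qquad w_t=\sum_{n<\theta_t}f(n)\frac n{\theta_t}\mu_t(n).$$
We use the identity $f(i+j)=f(i)+f(j)-f(i)f(j)$, together with
$$\chi_t(i)-\frac j{\theta_t}1_{\{i<\theta_t\}}\ \le\ \chi_t(i+j)\ \le\ \chi_t(i)\chi_t(j).$$
Since $\nu_t=\mu_t$ below $\theta_t$, these imply
$$\sum_{i,j}f(i+j)\chi_t(i+j)\nu_t(i)\nu_t(j)\ \ge\ 2\bar C_tu_t-\frac{2M_t}{\theta_t}(u_t+w_t)-u_t^2.$$
The other terms of (1) contribute at least $-(\eta+\bar C_t)u_t$ to $\dot u_t$. The motion of $\theta_t$ contributes $\lambda w_t/2$, which is at least $2M_tw_t/\theta_t$ by (12) and (13). Consequently,
$$\dot u_t\ge(\lambda-R_t-2M_t/\theta_t)\,u_t-u_t^2.$$
Initially, $u_0\ge(1-\varepsilon)f(1)(1-\bar n/\theta_0)\ge1/(4x)$. The resulting linear inequality for $1/u_t$, together with (14), gives
$$1/u_t\le e\,\big(4xe^{-\lambda t}+1/\lambda\big).$$

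For a given $t$, take $x=e^{\lambda t}$. Then $u_t\ge\lambda/(5e)\ge p$. Types $n\le px/2$ contribute at most $p/2$ to $u_t$, so $\mu_t((px/2,\theta_t])\ge p/2$. By (13), $\mu_t((Kx,\theta_t])\le\Gamma/K=p/4$. This proves (b).

*Part (c).* There are three cases.

First let $n_0\le x\le N^{1/4}$. Under any policy, $\dot\mu_t(n_0)\ge\eta\pi(n_0)-2\mu_t(n_0)$, and hence
$$\mu_t(n_0)\ge\eta\pi(n_0)/2. \tag{15}$$
This gives the claim for large $N$.

Next let $Ke^{\lambda t}\le x\le\theta_t$. By (b), $D_t(x)\ge p^2e^{\lambda t}/8=8\theta_t^2/(bN)$.

Finally let $N^{1/4}<x<Ke^{\lambda t}$. For large $N$ we have $x\ge\max\{2K,8\Gamma T\}$, so $x=2Ke^{\lambda s}$ for some $s\in[0,t)$. By (12), all types up to $x$ search fully on $[s,t]$. On this interval, define nonnegative measures $\alpha$ and $Q$ by
$$\dot\alpha=\eta\pi-(1+\eta)\alpha+\alpha*\alpha,\qquad\alpha_s=0,$$
$$\dot Q=-(1+\eta)Q+2\,\alpha*Q,\qquad Q_s=\mu_s1_{I_s}.$$
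On $\{n\le x\}$, we have $\dot\mu\ge\eta\pi-(1+\eta)\mu+\mu*\mu$. Induction on $n$ gives $\mu\ge\alpha+Q$ there.

The mass $a$ of $\alpha$ solves $\dot a=(1-a)(\eta-a)$. Therefore $a\le\eta$ and $\int_s^t(\eta-a)\le1/\lambda$. The first moment $m$ of $\alpha$ satisfies $\dot m=\eta\bar n-(1+\eta-2a)m\le\eta\bar n-\lambda m$, so $m\le\Gamma$. Solving the linear equation for $Q$,
$$Q_t=\exp\Big(-\lambda(t-s)-2\int_s^t(\eta-a)\Big)\,Q_s*\Xi ,$$
where $\Xi$ is a compound Poisson distribution with mean $2\int_s^tm\le2\Gamma T\le x/4$. By Markov's inequality, $\Xi([0,x/2])\ge1/2$. Since $I_s\subset(0,x/2]$, part (b) yields
$$D_t(x)\ \ge\ \frac{pe^{\lambda s}}2\cdot\frac p4\cdot\frac12\,e^{-2/\lambda}e^{-\lambda(t-s)}=\frac{p^2e^{-2/\lambda}}{64K^2}\,x^2e^{-\lambda t}\ \ge\ \frac{8x^2}{bN}.$$

*Part (d).* If $x>p\beta N/2$, then $D_T(x)\le x\le Bx^2/N$. Otherwise, define $s\in[0,T]$ by $x=pe^{\lambda s}/2$. For $t\in[s,T]$, all types up to $x$ search fully, and $F_t=\mu_t([1,x])$ is at most $1-p/4$ by (b). From (1),
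$$\dot F_t\le\eta(1-F_t)+F_t^2-\bar C_tF_t\le-(1-F_t)(F_t-\eta)+R_t.$$
Thus $q_t=(F_t-\eta)^+$ satisfies $\dot q_t\le-pq_t/4+R_t$, and $\int_s^Tq_t\,dt\le8/p$. Again from (1),
$$\dot D_t(x)\le\eta\bar n+(2F_t-\eta-\bar C_t)D_t(x)\le\eta\bar n+(-\lambda+2q_t+R_t)D_t(x).$$
Since $D_s(x)\le x$ and $\Gamma\le2/(p\beta)$,
$$D_T(x)\le e^{1+16/p}\Big(\Gamma+\frac{2x^2}{p\beta N}\Big)\le B(1+x^2/N).\qquad∎$$

### D.3 Welfare along the cycle

A *calendar policy* prescribes no search at the closed dates of Section 7.2 and is in the band at almost all open dates, with time measured from the latest opening. When $\mu_0\in\mathcal M$, we also allow the initial closure to be omitted.

**Lemma D.1.** *Under a calendar policy, every open phase starts in $\mathcal M$. If the policy is an equilibrium, it satisfies (6).*

**Proof.** After the initial closure, the distribution is $(1-\varepsilon)\pi+\varepsilon\omega$, with $\omega=(1-N^{-1/2})\pi+N^{-1/2}\mu_0$. This $\omega$ is thin, because
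$$\sum_{n\le x}n\,\omega(n)\le\bar n+x/\sqrt N\le B(1+x^2/N).$$
The first claim now follows by induction from Proposition 6.3(d).

Fix an open phase and $z<1$. Let $y_t$ be as in Appendix A, and let $t_z=-\lambda^{-1}\log(1-z)$. For $t\in[t_z,T]$, Proposition 6.3(b) gives $y_t\ge p'$, where $p'=(p/4)(1-e^{-p/2})$. By (7) and (8),
$$\dot y_t\ge(\psi^F-y_t)(y_t+\psi^F-\lambda)-R_t.$$
Since $\psi^F\ge\lambda$, the shortfall $d_t=(\psi^F-y_t)^+$ satisfies $\dot d_t\le-p'd_t+R_t$ on $[t_z,T]$. Using $\psi_t\ge y_t-R_t$, we obtain, over a full cycle,
$$\int_0^{T+H}(\psi^F-\psi_t)^+\,dt\le t_z+2/p'+1+H.$$
By (2) and Lemma 3.1,
$$(\ell_t-\ell^F)^+\le\frac\kappa\delta+\eta'\int_0^\infty e^{-\delta s}\int_0^1\int_t^{t+s}(\psi^F-\psi_u)^+\,du\,\varrho(dz)\,ds.$$
The upper long-run average of the right side is at most
$$\frac\kappa\delta+\frac{\eta'}{\delta^2(T+H)}\int_0^1(t_z+2/p'+1+H)\,\varrho(dz).$$
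The last integral is a finite constant, which proves (6). ∎

### D.4 Existence

The gain from search depends on the current efforts of others, so weak limits of best replies need not be best replies. We use the following result instead of weak compactness.

**Selection theorem** (Bressan and Colombo 1988). *Let $X$ be a separable metric space, and let $L^1$ be the space of integrable $\mathbb R^d$-valued functions on a non-atomic probability space. Let $\mathcal F$ be a lower semicontinuous correspondence from $X$ to nonempty closed subsets of $L^1$. Suppose that its values are decomposable: $f1_E+g1_{E^c}\in\mathcal F(x)$ whenever $f,g\in\mathcal F(x)$ and $E$ is measurable. Then $\mathcal F$ has a continuous selection.*

Types $n\ge N$ never search, so we lump them into a single coordinate of $\mu$. This does not affect thinness, whose defining inequality is automatic for $x\ge N$. Let $\mathcal S$ be the set of *states* $(\mu,V)$, where $\mu$ is a lumped distribution and $V$ is a sequence satisfying (4), with $V(n)=\eta'v(n)/\delta$ for $n\ge N$. The set $\mathcal S$ is compact, convex, and finite-dimensional. A state and a measure $\nu$ determine gains $G(n)$ as in Section 4.

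Fix sets $U\subset O\subset\{n<N\}$. Types in $U$ will be required to search, and types outside $O$ forbidden to. Call $\nu$ *strict* at a state if $\nu=\mu1_Z$ for some $Z$ with $U\subset Z\subset O$, and every $n\in O\setminus U$ with $\mu(n)>0$ satisfies
$$G(n)>\kappa\ \text{ if }n\in Z,\qquad G(n)<\kappa\ \text{ if }n\notin Z .$$

**Lemma D.2.** *The set of strict measures is finite, nonempty, and lower semicontinuous in the state.*

**Proof.** Write $\Delta(n,m)=V(n)-V(n+m)>0$, and let
$$\widetilde G(n;Z)=\sum_{m\in Z\setminus\{n\}}\mu(m)\Delta(n,m)+\tfrac12\,\mu(n)\Delta(n,n).$$
The map $Z\mapsto U\cup\{n\in O:\widetilde G(n;Z)\ge\kappa\}$ is increasing, so it has a fixed point $Z$. If $\mu(n)>0$, the true gain under $\mu1_Z$ is strictly above $\widetilde G(n;Z)$ when $n\in Z$, and strictly below it otherwise. Hence $\mu1_Z$ is strict.

Now let $\mu1_Z$ be strict at $(\mu,V)$, let $P$ be the support of $\mu$, and let $(\mu^j,V^j)\to(\mu,V)$. Apply the first paragraph at $(\mu^j,V^j)$, with $U\cup(Z\cap P)$ in place of $U$ and $O\setminus(P\setminus Z)$ in place of $O$. The resulting measures $\nu^j$ converge to $\mu1_Z$, because the masses outside $P$ vanish. The strict inequalities for types in $P$ therefore persist for large $j$, so $\nu^j$ is then strict for the original $U$ and $O$. ∎

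**Proof of Theorem 6.1(ii).** At open dates, let $U_t$ and $O_t$ be the sets of types up to the current values of $\theta$ and $\Theta$, respectively. At closed dates, let both be empty.

Let $X$ be the set of paths in $\mathcal S$ on $[0,\infty)$ that have the given initial distribution and whose coordinates are $\Lambda$-Lipschitz. Here $\Lambda$ is a uniform bound for the right sides of (1) and (3). Under locally uniform convergence, $X$ is nonempty, convex, compact, and metrizable.

For $x\in X$, let $\mathcal F(x)\subset L^1(e^{-t}dt)$ consist of the paths $\nu$ such that, for almost every $t$, $\nu_t$ is strict at $x_t$ for $(U_t,O_t)$. There are finitely many sets $Z$, and each is strict on a measurable set of dates. Thus $\mathcal F(x)$ is nonempty, closed, and decomposable.

To see that $\mathcal F$ is lower semicontinuous, let $x^j\to x$ and $\nu\in\mathcal F(x)$. Take $\nu^j_t$ to be the strict measure at $x^j_t$ nearest to $\nu_t$, breaking ties in a fixed order. Lemma D.2 and dominated convergence give $\nu^j\to\nu$. The selection theorem now provides a continuous selection $x\mapsto\nu$.

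Given this $\nu$, solve (1) for a new path $\mu'$, from the given initial distribution, using
$$\nu'_t(n)=\begin{cases}\mu'_t(n),&n\in U_t,\\ \min\{\nu_t(n),\mu'_t(n)\},&n\notin U_t.\end{cases}$$
These are the dynamics under a calendar policy. The right side of the equation is Lipschitz in $(\mu'_t,\nu_t)$, so $\mu'$ and $\nu'$ depend continuously on $\nu$. Let $V'$ be the value function of an unconstrained agent facing $\nu'$. It depends continuously on $\nu'$, because each iterate of (9) does and the iterates converge uniformly.

The map $x\mapsto(\mu',V')$ is therefore a continuous map of $X$ into itself. By the Schauder–Tychonoff theorem, it has a fixed point. There $\nu'=\nu$, the path $\mu$ solves (1), and $V$ is the true value function.

It remains to check incentives. Types in $O_t\setminus U_t$ with positive mass act optimally by strictness. At open dates, Lemma D.1, Proposition 6.3(a,c), and (5) give $G_t>\kappa$ on $U_t$ and $G_t<\kappa$ outside $O_t$. At closed dates, $G_t=0$. The optimal policy $C_t(n)=1_{\{G_t(n)>\kappa\}}$ thus generates $\nu$ and is a calendar policy. It is an equilibrium, and Lemma D.1 gives (6). ∎

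**Proof of Theorem 6.1(i).** Repeat the argument on the single cycle $[0,T+H]$, with three changes. Let $X$ consist of the $\Lambda$-Lipschitz paths whose distributions at both endpoints lie in the compact convex set $\mathcal M$. Start $\mu'$ from the terminal distribution $\mu_{T+H}$ of the old path. Compute $V'$ from the periodic extension of $\nu'$.

Proposition 6.3(d) gives $\mu'_{T+H}\in\mathcal M$, so we again have a continuous map of $X$ into itself. At a fixed point, $\mu_0=\mu_{T+H}$.

Each coordinate $n\ge N$ solves the linear equation $\dot\mu(n)=\eta(\pi(n)-\mu(n))+(\nu*\nu)(n)$. We undo the lumping by taking its unique periodic solution, which is nonnegative. Total mass is then a periodic solution of $\dot m=\eta(1-m)$, and so equals one. Incentives are verified as before. The remaining claims follow from Proposition 6.3(a) and Lemma D.1. ∎

## E Proofs for Section 7: Policy Interventions

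**Proof of Theorem 7.1.** The equilibrium of Theorem 6.1(ii) is active. By Lemma D.1, it suffices to show that every active equilibrium is a calendar policy. We argue by induction over open phases, so we may assume that the current phase starts in $\mathcal M$.

Let $\tau\in[0,T]$ be the largest time such that the policy is in the band almost everywhere on $[0,\tau]$. Suppose that $\tau<T$. Proposition 6.3 applies at $\tau$, and finitely many strict inequalities persist for a short time. Hence there is $h>0$ such that, for all $t\in[\tau,\tau+h]$, we have $\lfloor\theta_t\rfloor=\lfloor\theta_\tau\rfloor$ and
$$D_t(x)<x^2/N\quad\text{for integers }x\in[\Theta_\tau,N), \tag{16}$$
$$D_t(x)>4x^2/(bN)\quad\text{for integers }x\in[n_0,\theta_\tau]. \tag{17}$$
Fix such a $t$ at which all types act optimally and type $n_0$ searches fully.

Let $n<N$ be the highest type with positive effort. By (5), $n^2\le NM_t\le ND_t(n)$. So (16) gives $n<\Theta_\tau\le\Theta_t$.

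By (5) and (15), all types up to $n_0$ search fully when $N$ is large. Suppose that all types up to an integer $x\in[n_0,\theta_\tau]$ do so. By (5) and (17),
$$\frac{G_t(x+1)}\kappa\ge\frac{bN\,D_t(x)}{(x+1)^2}>1,$$
so type $x+1$ also searches fully. By induction, all types up to $\theta_t$ do.

The policy is therefore in the band almost everywhere on $[\tau,\tau+h]$, contrary to the choice of $\tau$. Hence $\tau=T$, and the next open phase starts in $\mathcal M$. ∎

## References

Antosiewicz, H. A., and Arrigo Cellina. 1975. "Continuous Selections and Differential Relations." *Journal of Differential Equations*, **19:** 386–398.

Bressan, Alberto, and Giovanni Colombo. 1988. "Extensions and Selections of Maps with Decomposable Values." *Studia Mathematica*, **90:** 69–86.

Diamond, Peter. 1971. "A Model of Price Adjustment." *Journal of Economic Theory*, **3:** 156–168.

Diamond, Peter, and Drew Fudenberg. 1989. "Rational Expectations Business Cycles in Search Equilibrium." *Journal of Political Economy*, **97:** 606–619.

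Duffie, Darrell, Gaston Giroux, and Gustavo Manso. 2010. "Information Percolation." *American Economic Journal: Microeconomics*, **2:** 100–111.

Duffie, Darrell, Semyon Malamud, and Gustavo Manso. 2009. "Information Percolation with Equilibrium Search Dynamics." *Econometrica*, **77:** 1513–1574. arXiv:0811.3023.

Duffie, Darrell, Semyon Malamud, and Gustavo Manso. 2014. "Information Percolation in Segmented Markets." *Journal of Economic Theory*, **153:** 1–32.

Duffie, Darrell, and Gustavo Manso. 2007. "Information Percolation in Large Markets." *American Economic Review Papers and Proceedings*, **97:** 203–209.

Grossman, Sanford, and Joseph Stiglitz. 1980. "On the Impossibility of Informationally Efficient Markets." *American Economic Review*, **70:** 393–408.

Gu, Chao, Guido Menzio, Randall Wright, and Yu Zhu. 2021. "Market Freezes." NBER Working Paper 29210.

Lévy, Raphaël, Marcin Pęski, and Nicolas Vieille. 2022. "Stationary Social Learning in a Changing Environment." arXiv:2201.02122.

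Mauring, Eeva. 2017. "Informational Cycles in Search Markets." Working Paper 1708, Department of Economics, University of Vienna.

Ráth, Balázs, and Bálint Tóth. 2009. "Erdős–Rényi Random Graphs + Forest Fires = Self-Organized Criticality." *Electronic Journal of Probability*, **14:** 1290–1327.

Shleifer, Andrei. 1986. "Implementation Cycles." *Journal of Political Economy*, **94:** 1163–1190.
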